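\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\overline{\rho}_{E,p}}
\newcommand{\dm}[1]{\langle #1\rangle}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Irreducibility in Cyclotomic Towers]{Irreducibility of mod $p$ Representations of Elliptic Curves in Cyclotomic Towers}
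\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_\infty$ be the cyclotomic $\Z_\ell$-extension of a totally real
number field. We show that there is a set of primes $\cP$ of density zero
such that, for $p \notin \cP$, the mod $p$ representation of every elliptic
curve over $K_\infty$ that is semistable at one prime above $p$ is
irreducible. For $p \equiv 1 \pmod 4$ no hypothesis on the curve is needed.
The main step is a form of the irreducibility criterion of Freitas and Siksek
that needs no auxiliary prime, and in which the degree of the field is
replaced by its degree over the cyclotomic tower. For the $\Z_\ell$-extension
of $\Q$ we describe $\cP$ explicitly, up to a finite set.
\end{abstract}

\maketitle

\section{Introduction}

In the modular approach to Diophantine equations, level lowering can be
applied to a Frey curve $E$ only when $E$ is known to be modular and its mod
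$p$ representation $\rb$ is known to be irreducible. Over $\Q$,
irreducibility comes from Mazur's theorem \cite{Mazur}. The approach has also
been used in the layers of the cyclotomic $\Z_\ell$-extension $\Q_\infty$ of
$\Q$; see \cite{FKS}. There Thorne \cite{Thorne} has proved modularity in all
layers at once, but irreducibility has been available only one layer at a
time.

The usual tool over totally real fields is the criterion of Freitas and
Siksek \cite{FS}, which builds on work of Momose \cite{Momose} and David
\cite{David}. Let $K$ be a totally real Galois field with degree $d$, class
number $h$ and Galois group $G$. For a family of integers
$\bs=(s_\tau)_{\tau \in G}$ put $\cN_\bs(\alpha)=\prod_\tau \tau(\alpha)^{s_\tau}$.
Let $A_\bs$ be the norm of the ideal generated by the $\cN_\bs(\epsilon)-1$,
where $\epsilon$ runs over the units of $K$. Let $B$ be the least common
multiple of the $A_\bs$ for non-constant $\bs \in \{0,12\}^G$. The criterion
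concerns the following situation.
\begin{enumerate}
\item[(H)] The prime $p \ge 17$ is unramified in $K$ and does not divide $B$,
the elliptic curve $E/K$ is semistable at all primes above $p$, and $\rb$ is
reducible.
\end{enumerate}
Under (H), \cite[Theorem 1]{FS} bounds $p$ in terms of the norm of an
auxiliary prime $\fq$ of good reduction and the order of $\fq$ in the class
group. Without $\fq$, \cite[Theorem 2]{FS} gives $p<(1+3^{6dh})^2$.

Banwait and Derickx \cite{BD} later obtained the bound $(1+3^{12d})^{2^d}$,
which is free of $h$. Najman and \c{T}urca\c{s} \cite{NT} gave bounds in terms
of $d$ for curves with a suitable inert prime of multiplicative reduction.
Larson and Vaintrob \cite{LV} deduced from the Generalized Riemann Hypothesis
a bound that depends on $K$ and requires nothing of $E$. All of these bounds
tend to infinity in a tower, so they exclude no prime in all layers
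simultaneously. Over $\Q_\infty$ itself, Siksek and Visser \cite{SV} bound the
isogenies of a non-CM curve, but in terms of that curve.

\bigskip

Fix a prime $\ell$. For a number field $K$ write $K_\infty=K\Q_\infty$ and
\[
\delta(K)=[K:K\cap \Q_\infty]=[K_\infty:\Q_\infty].
\]
This is at most the degree of $K$, and it is constant along the tower
$K_\infty/K$.

\begin{thm}\label{thm:1}
Let $K$ be a totally real Galois field of class number $h$, and suppose that
\textup{(H)} holds. Then
\[
p \le C \cdot \gcd(h,p-1)^{30},
\]
where $C$ is effectively computable and depends only on $\ell$ and
$\delta(K)$. If $K \subset \Q_\infty$, then $p \le C$.
\end{thm}

The class numbers of the layers are not known to be bounded, and $B$ also
changes with the layer. Both can nevertheless be eliminated for almost all
$p$. This gives our main result, an irreducibility theorem over a field of
infinite degree.

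\begin{thm}\label{thm:2}
Let $K$ be a totally real number field. There is a set of primes $\cP$ of
density zero, depending only on $K$ and $\ell$, with the following property.
Let $p \notin \cP$ and let $E$ be an elliptic curve over $K_\infty$. Suppose
that $E$ is semistable at some prime above $p$, or that $p \equiv 1 \pmod 4$.
Then $\rb$ is an irreducible representation of $\Gal(\overline{\Q}/K_\infty)$.
\end{thm}

Here semistability may be tested in any layer over which $E$ is defined, since
the tower is unramified at $p \ne \ell$. The theorems are unconditional. One
expects that $\cP$ may be taken finite and that the last hypothesis may be
dropped. We prove neither statement. For $K=\Q$, Theorem~\ref{thm:3} gives an
exceptional set that is explicit up to finitely many primes and has
$O(X/\log^2 X)$ elements up to $X$.

\bigskip

The proofs extend the method of Mazur, Kamienny and Merel
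\cite{Mazur}, \cite{Kamienny}, \cite{Merel}. A reducible representation yields
a point of $X_0(p)$ that is $\ell$-adically close to a cusp. We take its trace
only as far as a layer of $\Q_\infty$, and use Kato's theorem \cite{Kato} for
the characters of that layer. Twisted winding elements were used by Merel
\cite{Merel2} to study points over $\Q(\mu_p)$, and Thorne \cite{Thorne} used
Iwasawa theory to control $X_0(15)(\Q_\infty)$. Layers of degree at least
$p^{101/100}$ are excluded by a non-vanishing theorem. It rests on Rohrlich's
idea \cite{Rohrlich} of averaging over Galois conjugates, made uniform in the
level. For the lower layers we pass to $X_1(p)$, where we prove a linear
independence statement for Hecke operators whose indices may exceed $p$. The
two ranges overlap.

\section{Preliminaries}

The notation below is in force throughout.

\medskip
\begin{tabular}{ll}
$\Q_n$ & the subfield of $\Q_\infty$ of degree $\ell^n$,\\
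$G_n$ & $\Gal(\Q_n/\Q)$,\\
$W$ & the group of roots of unity in $\Z_\ell$,\\
$K$ & a number field,\\
$p$ & a prime with $p \ge 17$ and $p \ne \ell$,\\
$\chi_p$ & the mod $p$ cyclotomic character,\\
$(E,V)$ & an elliptic curve over $K$ and a $K$-rational subgroup of order $p$,\\
$\lambda$ & the character by which $\Gal(\overline{\Q}/K)$ acts on $V$.
\end{tabular}

\medskip

For $n \ge 1$ the conductor of $\Q_n$ is $N=\ell^{n+1}$, or $N=2^{n+2}$ if
$\ell=2$. We view the characters of $G_n$ as the Dirichlet characters modulo
$N$ that are trivial on $W$; the faithful ones are the primitive ones. Unless
stated otherwise, implied constants depend only on $\ell$ and on an
arbitrarily small $\eps>0$.

The following facts are standard; see \cite{Mazur}, \cite{Momose},
\cite{David}. Every non-cuspidal point of $X_0(p)(K)$ comes from a pair
$(E,V)$ over $K$. The character $\lambda^{12}$ depends only on this point, and
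it is unramified at all places not above $p$. The involution $w_p$ replaces
$(E,V)$ by $(E/V,E[p]/V)$ and $\lambda$ by $\chi_p\lambda^{-1}$.

\begin{prop}\label{prop:sig}
\textup{(David \cite[Propositions 1.2, 1.3, 2.6]{David}; see also \cite[\S 2]{FS})}
Suppose $K$ is Galois and $p$ is unramified in $K$.
\begin{enumerate}
\item[(i)] On the inertia group at $\fp \mid p$ we have
$\lambda^{12}=\chi_p^{s_\fp}$ with $s_\fp \in \{0,4,6,8,12\}$. If $E$ is
semistable at $\fp$, then $s_\fp \in \{0,12\}$. If $s_\fp=6$, then
$p \equiv 3 \pmod 4$.
\item[(ii)] Fix $\fp_0 \mid p$ and put $s_\tau=s_{\tau^{-1}\fp_0}$. Then
$\cN_\bs(\epsilon) \equiv 1 \pmod{\fp_0}$ for every unit $\epsilon$ of $K$.
\end{enumerate}
\end{prop}

As in \cite{FS}, we call $\bs$ the \textbf{signature}.

Fix a prime $\fP$ of $\overline{\Q}$ above $p$. For each prime $\fl \mid \ell$
of $K$, with Frobenius element $\sigma_\fl$, we have
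\begin{equation}\label{eqn:beta}
\lambda^{12}(\sigma_\fl) \equiv \beta_\fl^{12} \pmod{\fP},
\end{equation}
where $\beta_\fl$ is defined as follows. If $E$ has potentially good reduction
at $\fl$, it acquires good reduction over a totally ramified extension. Then
$\beta_\fl$ is a root of the Frobenius polynomial $X^2-aX+\Norm(\fl)$, where
$a^2 \le 4\Norm(\fl)$, chosen to reduce to the eigenvalue of Frobenius on $V$.
If the reduction is potentially multiplicative, then $\beta_\fl=\Norm(\fl)$
when $V$ is the subgroup $\mu_p$ of the Tate curve, and $\beta_\fl=1$
otherwise.

The next lemma adapts an argument from \cite{BD}, with the prime of $\Q_n$
above $\ell$ in place of a rational prime.

\begin{lem}\label{lem:cusp}
Let $\delta=\delta(K)$. Suppose $\lambda^{12}$ is everywhere unramified and
$p>(2\ell^{12\delta})^{2^\delta}$. Then $(E/V,E[p]/V)$ reduces to the cusp
$\infty$ of $X_0(p)$ at every $\fl \mid \ell$.
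\end{lem}
\begin{proof}
The prime of $K \cap \Q_\infty$ above $\ell$ has norm $\ell$. It is principal,
being generated by the norm of $1-\zeta$ for a suitable root of unity $\zeta$.
Let $\prod \fl^{e_\fl}$ be its factorization in $K$, and put
$\beta=\prod \beta_\fl^{12e_\fl}$. Class field theory and \eqref{eqn:beta} give
$\beta \equiv 1 \pmod{\fP}$. The algebraic integer $\beta$ has degree at most
$2^\delta$, and its conjugates have absolute value at most $\ell^{12\delta}$.
Hence $\beta=1$. So $|\beta_\fl|=1$ for every $\fl$. This means that the
reduction is potentially multiplicative and $V \ne \mu_p$. Thus $E[p]/V$ is the
subgroup $\mu_p$ of $E/V$.
\end{proof}

\section{A Hecke relation from the primes above $\ell$}

Let $X$ be $X_0(p)$ or $X_1(p)$, and let $J$ be its Jacobian. For $X_1(p)$ we
use the model over $\Z[1/p]$ that classifies embeddings
$\mu_p \hookrightarrow E$ (see \cite{DI}). Let $\Delta$ be the group of diamond
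operators $\dm{u}$; it is trivial for $X_0(p)$ and is $\F_p^*/\{\pm1\}$ for
$X_1(p)$. The cusps $\dm{u}\infty$ are disjoint sections over $\Z[1/p]$. The
Tate parameter $q$ is a formal parameter along $\infty$, and we transport it to
the other sections by $\Delta$. Let $\T$ be the Hecke algebra generated by all
the $T_m$ and $\dm{u}$. The space of weight $2$ cusp forms on $X$ has a basis
of newforms $f=\sum a_m(f)q^m$. We fix
$\overline{\Q} \subset \C \cong \overline{\Q}_\ell$ and normalize the valuation
by $v(\ell)=1$.

Let $\log_f : J(\overline{\Q}_\ell) \rightarrow \overline{\Q}_\ell$ be the
abelian integral of $f\,dq/q$. Kato \cite[Corollary 14.3]{Kato} proved that the
abelian variety attached to a weight $2$ newform $g$ has finitely many rational
points if $L(g,1) \ne 0$. Apply this to $g=f\otimes\chi$, where $\chi$ is a
character of $G_n$. Up to isogeny and multiplicity, the abelian variety is the
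factor of the Weil restriction of $J$ from $\Q_n$ to $\Q$ that is cut out by the
character $(f,\chi)$ of $\T[G_n]$. Therefore
\begin{equation}\label{eqn:kato}
L(f,\chi,1) \ne 0 \quad \Longrightarrow \quad
\sum_{\gamma \in G_n} \overline{\chi}(\gamma) \log_f(\gamma z)=0
\quad \text{for all } z \in J(\Q_n).
\end{equation}
(The other normalization of class field theory interchanges $\chi$ and
$\overline{\chi}$ in the sum. This would make no difference below.)

We call $x \in X(\overline{\Q})$ \textbf{$\ell$-cuspidal} if it is not a cusp
and each of its conjugates reduces to one of the $\dm{u}\infty$ in
$X(\overline{\F}_\ell)$.

\begin{prop}\label{prop:t}
Let $x$ be $\ell$-cuspidal. Write $\Q(x)\cap\Q_\infty=\Q_n$ and
$d=\delta(\Q(x))$. Let $\chi$ be a faithful character of $G_n$, and let $\fm$
be the maximal ideal of $R=\Z_\ell[\chi]$. There is an element
$t \in \T\otimes R$ such that
\begin{enumerate}
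\item[(i)] $tf=0$ for every newform $f$ with $L(f,\chi,1) \ne 0$;
\item[(ii)] modulo $\fm$, the element $t$ equals
\[
\overline{t}=\sum_{u\in\Delta}\sum_{i \le 2d} c_{u,i}\,T_i\dm{u},
\qquad c_{u,i} \in \F_\ell,
\]
where at least one and at most $2d$ of the $c_{u,i}$ are non-zero. If
$n \ge 1$, then $c_{u,i}=0$ for $i>d$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $M$ be the completion of $\Q_n$ at $\ell$, so that $\Gal(M/\Q_\ell)=G_n$.
Let $D$ be the sum of the $d$ conjugates of $x$ over $\Q_n$. Let
$q_{u,1},\dots,q_{u,d_u}$ be the parameters of those that reduce to
$\dm{u}\infty$, and put
\[
F_u(Y)=\prod_i (1-q_{u,i}Y) \in M[Y], \qquad
z=\Big[D-\sum_u d_u \dm{u}\infty\Big] \in J(\Q_n).
\]
The non-constant coefficients of $F_u$ have positive valuation. Integrating
term by term in each residue disc gives, for $\gamma \in G_n$,
\begin{equation}\label{eqn:log}
\log_f(\gamma z)=\sum_{u}\sum_{m \ge 1} a_m(\dm{u}f)\cdot
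\big(\text{coefficient of $Y^m$ in $-\log \gamma F_u$}\big).
\end{equation}
These coefficients tend to zero as $m \rightarrow \infty$.

Suppose $n \ge 1$, and let $\sigma \in G_n$ have order $\ell$. We claim that
$v(\sigma y-y)>1/(\ell-1)$ for every integer $y$ of $M$. It is enough to check
this for a uniformizer $\pi$. Let $\zeta$ have order $N$. For odd $\ell$ take
$\pi=\prod_{\eta \in W}(1-\zeta^\eta)$. There are at least two factors, each
has positive valuation, and $\sigma$ changes each by an element of valuation
$1/(\ell-1)$. For $\ell=2$ take $\pi=\zeta+\zeta^{-1}$, so that
$\sigma\pi=-\pi$. The claim follows in both cases.

Since $\Q_n \subseteq \Q(x)$, we have $\sigma D \ne D$. So the polynomials
$P_u=\sigma F_u-F_u$ are not all zero. Let $w$ be the least valuation of their
coefficients; then $w>1/(\ell-1)$. Write
\[
-\log(\sigma F_u/F_u)=-\log(1+P_u/F_u)=\sum_m \xi_{u,m}Y^m .
\]
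As $kw-v(k)>w$ for $k \ge 2$, this series differs from $-P_u$ by terms of
valuation greater than $w$. Hence $v(\xi_{u,m}) \ge w$ for all $u$ and $m$.
Equality is possible only for $m \le d_u$, and it holds for at least one
coefficient, which we call $\xi$.

All the $\xi_{u,m}$ lie in $M^0=(\sigma-1)M$. The ring $\Z_\ell[G_n]$ acts on
$M^0$ through $\chi:\Z_\ell[G_n] \rightarrow R$, and $M^0$ has dimension one
over the fraction field of $R$. The action of $R$ does not decrease valuations,
so units of $R$ preserve them. Elements of $\fm$ strictly increase them, because
$M/\Q_\ell$ is totally and wildly ramified. Consequently
$\xi_{u,m}=b_{u,m}\cdot \xi$ with $b_{u,m} \in R$, where $b_{u,m}$ is a unit
exactly when $v(\xi_{u,m})=w$. Moreover $b_{u,m} \rightarrow 0$. So
$t=\sum b_{u,m}T_m\dm{u}$ converges and satisfies (ii).

If $L(f,\chi,1)\ne0$, then \eqref{eqn:kato} for $\sigma z-z$ and \eqref{eqn:log}
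give
\[
\Big(\sum_{u,m} b_{u,m}\,a_m(\dm{u}f)\Big)\cdot
\sum_{\gamma}\overline{\chi}(\gamma)\,\gamma\xi=0 .
\]
The second factor is non-zero. Otherwise $\sum\overline{\chi}(\gamma)\gamma$
would vanish on $M^0$ as well as on the fixed field of $\sigma$, and so on $M$,
contrary to the linear independence of automorphisms. The first factor is the
eigenvalue of $t$ on $f$. This proves (i).

For $n=0$ we use $z$ itself, with $P_u=F_u-1$ and
$\sum \xi_{u,m}Y^m=-\log F_u$. The $P_u$ are not all zero since $x$ is not a
cusp, and $w \ge 1$. The argument is unchanged unless $\ell=2$ and $w=1$. In
that case write $P_u=2y_u$. Then $\log F_u \equiv 2(y_u-y_u^2) \pmod 4$. The
polynomial $y_u-y_u^2$ has degree at most $2d_u$, and it is non-zero modulo $2$
whenever $y_u$ is. We conclude as before.
\end{proof}

We now restate this in terms of modular symbols. Let $\be=\{0,\infty\}$.

\begin{lem}\label{lem:rel}
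In the setting of Proposition~\ref{prop:t}, suppose $2d<p$. Then there is a
non-trivial linear relation in $H_1(X,\mathrm{cusps};\F_\ell)$ between at most
$8d$ elements $T_i\dm{u}\be$, where the pairs $(i,u)$ are distinct, $p \nmid i$,
and $i \le 2d\ell^{n+2}$.
\end{lem}
\begin{proof}
Put
\[
\theta=\sum_{a \in (\Z/N\Z)^*}\overline{\chi}(a)\{a/N,\infty\}
\quad \text{if } n \ge 1,
\]
and $\theta=(T_\ell-\ell-\dm{\ell})(T_\ell-1-\ell\dm{\ell})\be$ if $n=0$. Then
$\theta$ has zero boundary. In the first case the cusps $a/N$ are all
equivalent, and in the second the two factors kill the cusps $\infty$ and $0$
respectively. The class $\theta$ is fixed by $z \mapsto -\overline{z}$. The
fixed part of $H_1(X,\C)$ is dual to the space of cusp forms, and the integral
of $f$ over $\theta$ is a multiple of $L(f,\chi,1)$. So
Proposition~\ref{prop:t}(i) gives $t\theta=0$ in $H_1(X,R)$.

Let $U_k=\sum_{a \bmod \ell^k}\{a/\ell^k,\infty\}$. Then
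$U_1=(T_\ell-\dm{\ell})\be$, and $U_{k+1}=T_\ell U_k-\ell\dm{\ell}U_{k-1}$ for
$k \ge 1$. If $n \ge 1$ and $N=\ell^k$, then
$\theta \equiv U_k-U_{k-1} \pmod{\fm}$. So in all cases
\[
\theta \equiv T_\ell^{j}(T_\ell-1)(T_\ell-\dm{\ell})\be \pmod{\fm}
\]
for some $0 \le j \le n$. Multiply by $\overline{t}$ and expand, using
$T_\ell T_i \equiv T_{\ell i} \pmod \ell$. The terms of largest index do not
cancel, so the resulting relation is non-trivial.
\end{proof}

\section{Non-vanishing in the high layers}

In this section $f$ runs over the newforms in $S_2(\Gamma_0(p))$. There are
$p/12+O(1)$ of them, and $a_m(f) \ll m^{1/2+\eps}$. We assume that $p$ is large
in terms of $\ell$.

\begin{prop}\label{prop:nv}
Let $\chi$ be a faithful character of $G_n$, of conductor $N \ge p^{1/7}$.
\begin{enumerate}
\item[(i)] There is some $f$ with $L(f,\chi,1) \ne 0$.
\item[(ii)] If $N \ge p^{101/100}$, the number of $f$ with $L(f,\chi,1)=0$ is
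$O(p^{1-1/(1000\ell)})$.
\end{enumerate}
\end{prop}

Let $Q$ be the largest power of $\ell$ not exceeding $p^{1/200}$ if
$N \le p^{10}$, and the largest not exceeding $N^{1/2}$ if $N>p^{10}$. In both
cases $Q^2 \mid N$ and $Q \gg p^{1/200}$. Write $e(z)=\exp(2\pi i z)$. For a
cusp form $F$ and $1 \le b<Q$ put
\[
F_b(z)=\sum_{m \equiv b \bmod Q} a_m(F)e(mz)
=\frac{1}{Q}\sum_{j=0}^{Q-1} e(-bj/Q)\,F(z+j/Q).
\]

\begin{lem}\label{lem:spread}
Suppose $N \le p^{10}$ and $(N\sqrt{p})^{-1} \le y \le Q^{-1/2}$. Then
\[
\frac{1}{N}\sum_{a \bmod N}\max_b \sum_f y^2\,|f_b(a/N+iy)|^2
\ll p^{1+\eps}Q^{-1/2}.
\]
\end{lem}
\begin{proof}
Let $\|F\|^2=\int_{Y_0(p)}|F|^2\,dx\,dy$. The strip $0 \le x<1$, $y \ge 1/(2p)$
and its image under $w_p$ cover $Y_0(p)$. So Parseval's identity gives
$\|f\|^2 \ll p^{1+\eps}$.

For $z=x+iy$, let $\nu(z)$ be the number of pairs $(j,\gamma)$, with
$0 \le j<Q$ and $\gamma \in \Gamma_0(p)$, such that $\gamma z$ is within
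hyperbolic distance $2$ of $z+j/Q$. Let $D_j$ be the hyperbolic disc of radius
$1$ about $z+j/Q$. A point of $Y_0(p)$ with a preimage in $D_j$ has at most
$\nu(z+j/Q)$ preimages in the disjoint union of these discs. By Cauchy--Schwarz
and the mean value inequality, every $F \in S_2(\Gamma_0(p))$ satisfies
\[
y^2|F_b(z)|^2 \ll \frac{1}{Q}\sum_j \int_{D_j}|F|^2
\le \frac{\|F\|^2}{Q}\max_j \nu(z+j/Q).
\]
The newforms are orthogonal, so Bessel's inequality gives
\[
\sum_f y^2|f_b(z)|^2 \ll p^{1+\eps}Q^{-1}\max_j \nu(z+j/Q).
\]
Upper triangular $\gamma$ contribute $O(1+Qy)=O(Q^{1/2})$ to $\nu$. Let
$\nu^\prime$ count the other pairs. Since $Q \mid N$, it is enough to show that
the mean of $\nu^\prime(a/N+iy)$ over $a$ is $O(1/Q)$.

A pair counted by $\nu^\prime(z)$ is determined by the matrix
$\alpha=\left(\begin{smallmatrix}Q&-j\\0&Q\end{smallmatrix}\right)\gamma$. This
has determinant $Q^2$ and moves $z$ a bounded distance. So the entries of
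$g^{-1}\alpha g$ are $O(Q)$, where
$g=\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)$. The trace $T$ and
the bottom row $(c,d)$ of $\alpha$ determine $\alpha$, and they satisfy
\[
p \mid c, \qquad 0<|c| \ll Q/y, \qquad T \ll Q, \qquad cx+d \ll Q,
\]
together with $d(T-d) \equiv Q^2 \pmod c$. A monic quadratic has
$O(|c|^\eps k(c))$ roots modulo $c$, where $k(c)^2$ is the largest square
dividing $c$. Also
\[
\sum_{0<c \le Y,\; p \mid c} k(c) \le
\sum_{k \le \sqrt{Y}} \frac{kY}{\operatorname{lcm}(p,k^2)} \ll \frac{Y\log 2Y}{p}.
\]
Given $T$, $c$ and the class of $d$ modulo $c$, there are $O(NQ/|c|+1)$ pairs
$(a,d)$ with $0 \le a<N$ and $ca/N+d \ll Q$. As $|c| \ll p^{11}$, the mean of
$\nu^\prime$ is
\[
\ll p^{\eps}\,Q\left(\frac{Q}{p}+\frac{Q}{pNy}\right)
\ll Q^2p^{-1/2+\eps} \ll \frac{1}{Q}. \qedhere
\]
\end{proof}

For rational $x$ and $y \ge 0$ put $U_{f,b}(x,y)=2\pi\int_y^\infty f_b(x+it)\,dt$.
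For $y>0$ we have
\[
U_{f,b}(x,y)=\sum_{m \equiv b \bmod Q}\frac{a_m(f)}{m}\,e(mx)\exp(-2\pi my).
\]
Identify $W$ with its set of least positive residues modulo $Q$. For $a$ prime
to $\ell$ put
\[
\cE_f(a)=\sum_{b \in W}U_{f,b}(a/N,0)-e(a/N).
\]

\begin{lem}\label{lem:var}
We have
$\displaystyle \frac{1}{N}\sum_f\sum_{a \in (\Z/N\Z)^*}|\cE_f(a)|^2
\ll p^{1+\eps}Q^{-1/(3\ell)}$.
\end{lem}
\begin{proof}
Let $paa^\prime \equiv -1 \pmod N$ and $yy^\prime=1/(pN^2)$. The Atkin--Lehner
matrix $\left(\begin{smallmatrix}pa^\prime&*\\pN&-pa\end{smallmatrix}\right)$ of
determinant $p$ sends $a/N+iy$ to $a^\prime/N+iy^\prime$. As $Q^2 \mid N$,
replacing $a^\prime$ by $a^\prime+jN/Q$ replaces $a$ by $a+pa^2jN/Q$. Splitting
the integral at height $y$, we obtain
\begin{equation}\label{eqn:fe}
U_{f,b}(a/N,0)=U_{f,b}(a/N,y)\pm U_{f,b^\prime}(a^\prime/N,y^\prime),
\qquad b^\prime \equiv pa^2b \pmod Q,
\end{equation}
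with $1 \le b^\prime<Q$. We shall write each of the two terms on the right as
the first term of its series, evaluated at a height at most $Q^{-1/2}$, plus a
remainder.

Consider the first terms. The one with $m=b=1$ is $e(a/N)+O(Q^{-1/2})$. Any other
$b \in W$ satisfies $b \ge Q^{1/\ell}$, so
$a_b(f)/b \ll b^{-1/3} \le Q^{-1/(3\ell)}$. For fixed $b$, each value of
$b^\prime$ arises from at most $4N/Q$ values of $a$. So the mean square of
$a_{b^\prime}(f)/b^\prime$ over $a$ is $O(Q^{-2/3})$. These contributions are
acceptable, and it remains to treat the remainders.

Suppose $N \le p^{10}$. Take $y=y^\prime=(N\sqrt{p})^{-1}$ and $y_1=Q^{-1/2}$.
For every $b$,
\[
U_{f,b}(x,y)=\frac{a_b(f)}{b}e(bx)\exp(-2\pi by_1)+O(1/Q)
+2\pi\int_y^{y_1}f_b(x+it)\,dt .
\]
The square of the absolute value of the integral is
$\ll \log p\int_y^{y_1}t^2|f_b(x+it)|^2\,dt/t$. By Lemma~\ref{lem:spread}, the
integrals coming from both terms of \eqref{eqn:fe} contribute
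$O(p^{1+\eps}Q^{-1/2})$.

Suppose $N>p^{10}$, so that $Q \asymp N^{1/2}$. Take $y^\prime=N^{-3/4}$ and
$y=p^{-1}N^{-5/4}$. The remainders consist of the terms with $m>Q$. The second
is $\ll (y^\prime)^{-1/2-\eps}/Q \ll N^{-1/8+\eps}$. In the first, the terms
with $m>N^\eps/y$ are negligible, and each class modulo $N$ contains
$O(pN^{1/4+\eps})$ of the other indices. By Parseval's identity and
Cauchy--Schwarz, its mean square over $a$ is
\[
\ll pN^{1/4+\eps}\sum_{\substack{Q<m \le N^\eps/y\\ m \equiv b \bmod Q}}
\frac{|a_m(f)|^2}{m^2} \ll pN^{-1/4+2\eps} \ll Q^{-1/5}.
\]
Summing over $f$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nv}]
Let $\Psi$ be the group of Dirichlet characters modulo $Q$ that are trivial on
$W$. Let $Z(\chi)$ be the set of $f$ with $L(f,\chi\psi,1)=0$ for all
$\psi \in \Psi$. By Shimura \cite[Theorem 1]{Shimura}, $L(f,\chi,1)=0$ implies
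$L(f^\tau,\chi^\tau,1)=0$ for all $\tau \in \Gal(\overline{\Q}/\Q)$. So
$\#Z(\chi)$ is the same for all faithful $\chi$, and there are $\gg N$ of these.

Let $\mathfrak{g}$ be the Gauss sum of $\overline{\chi}$, so that
$|\mathfrak{g}|^2=N$. Birch's formula gives
\[
\sum_a \overline{\chi}(a)\,\cE_f(a)=
\mathfrak{g}\cdot\Big(\frac{1}{\#\Psi}\sum_{\psi \in \Psi}L(f,\chi\psi,1)-1\Big).
\]
By orthogonality of characters, $f$ lies in $Z(\chi)$ for at most
$\sum_a|\cE_f(a)|^2$ faithful characters $\chi$. Lemma~\ref{lem:var} now yields
\[
\#Z(\chi) \ll p^{1+\eps}Q^{-1/(3\ell)} \ll p^{1-1/(1000\ell)} .
\]
If (i) failed for one faithful $\chi$, it would fail for all of them, and
$Z(\chi)$ would contain every $f$. This proves (i).

For (ii), note that the coefficient field of $f$ has degree less than $p$. So the
automorphisms fixing $f$ act on the values of $\chi$ through a subgroup of
$(\Z/\ell^n\Z)^*$ of index less than $p$. This subgroup contains all classes
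$\equiv 1 \pmod{\ell^k}$, for some $\ell^k \le \ell^2p$. Hence $\chi\psi$ is
conjugate to $\chi$ over the coefficient field whenever the order of $\psi$
divides $\ell^{n-k}$. For $N \ge p^{101/100}$ this covers all $\psi \in \Psi$. So
$L(f,\chi,1)=0$ implies $f \in Z(\chi)$.
\end{proof}

\section{Linear independence in the low layers}

Parent \cite[Proposition 1.7]{Parent} proved that $T_1\be,\dots,T_{2k}\be$ are
linearly independent in $H_1(X_0(p),\mathrm{cusps};\F_\ell)$ if $k>2$ and
$p>65(2k)^6$. We need indices larger than $p$, but only a few at a time. The
intersection numbers used below are of the kind that appear in the work of
Borisov and Gunnells \cite{BG} on products of weight one Eisenstein series.

\begin{prop}\label{prop:sparse}
Let $p$ be large in terms of $\ell$. Take at most $p^{1/20}$ distinct pairs
$(n_j,u_j)$ with $p \nmid n_j$, $n_j \le p^{21/20}$ and
$u_j \in \F_p^*/\{\pm1\}$. Then the elements $T_{n_j}\dm{u_j}\be$ are linearly
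independent in $H_1(X_1(p),\mathrm{cusps};\F_\ell)$.
\end{prop}
\begin{proof}
Suppose $\sum_j c_jT_{n_j}\dm{u_j}\be=0$ with all $c_j \ne 0$, and let $n_1$ be
the largest index. Let $w_j \in \F_p^*$ represent $n_ju_j$. After applying a
power of $T_\ell$ and a diamond operator, we may assume that
$p^{1.05}/\ell<n_1 \le p^{1.05}$ and $w_1=1$.

Let $\cM_j$ be the set of integer matrices with determinant $n_j$ and bottom row
$\equiv (0,w_j) \pmod p$. The left side of the relation is represented by the
chain of geodesics
\[
Z=\sum_j c_j\sum_{\alpha \in \Gamma_1(p)\backslash\cM_j}\alpha\{0,\infty\}.
\]
By assumption $Z$ is a cycle homologous to zero. We shall construct a loop whose
intersection number with $Z$ is non-zero.

\smallskip
\noindent\textbf{Step 1: intersection numbers.}
A cusp $a/(pc)$, in lowest terms, is determined by its \emph{label}
$\pm a \bmod p$. The cusps $\alpha 0$ are not of this form. The cusp
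$\alpha\infty$ has label $\pm n_j/(w_jg)$ for some $g \mid n_j$. Call
$v \in \F_p^*$ \emph{free} if it is not the label of an endpoint of $Z$. All but
$O(p^{0.06})$ values are free.

For free $v$ and $v^\prime$, choose integers with $ac^\prime-a^\prime c=1$ and
$(a,a^\prime) \equiv (v,v^\prime) \pmod p$. Let $I(v,v^\prime)$ be the signed
number of crossings of $Z$ with the geodesic from $a^\prime/(pc^\prime)$ to
$a/(pc)$. The matrix
$\kappa=\left(\begin{smallmatrix}pc^\prime&-a^\prime\\-pc&a\end{smallmatrix}\right)$
takes this geodesic to $\{0,\infty\}$. The formula
\[
\kappa\alpha=\begin{pmatrix}pm_1&-k_2\\pm_2&k_1\end{pmatrix}
\]
defines a bijection between $\cM_j$ and the set of $m,k \in \Z^2$ with
\begin{equation}\label{eqn:sol}
m_1k_1+m_2k_2=n_j, \qquad (k_1,k_2) \equiv w_j(v,v^\prime) \pmod p .
\end{equation}
The geodesic from $-k_2/k_1$ to $m_1/m_2$ crosses $\{0,\infty\}$ exactly when
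$m_1k_1>0$ and $m_2k_2>0$. We call $(j,m,k)$ a \emph{solution} for
$(v,v^\prime)$ if these inequalities and \eqref{eqn:sol} hold. With a suitable
orientation,
\[
I(v,v^\prime)=\sum_{\text{solutions}} c_j\operatorname{sgn}(k_1k_2).
\]

\smallskip
\noindent\textbf{Step 2: a pair with only one solution.}
Let $M=\lfloor p^{1/8}\rfloor$ and $m^*=(M,M+1)$. The vectors $k^*$ with positive
integer entries and $m^*\cdot k^*=n_1$ form an arithmetic progression with
difference $(M+1,-M)$. It has $L+O(1)$ terms, where
$L=n_1/(M(M+1)) \asymp p^{0.8}$, and the entries are $O(p^{0.925})$. By M\"obius
inversion over the divisors of $n_1$, the number of terms with coprime entries is
$L\varphi(n_1)/n_1+O(p^\eps) \gg p^{0.8-\eps}$. For such a $k^*$, take
$(v,v^\prime)$ to be its reduction modulo $p$. Then $(1,m^*,k^*)$ is a solution.
We show that it is the only one, after discarding $O(p^{0.79})$ choices of $k^*$.

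First discard $k^*$ if $v$ or $v^\prime$ is not free, or if some $w_jv$ or
$w_jv^\prime$ has a representative of absolute value at most $p^{0.74}$. Each of
$v$ and $v^\prime$ determines $k^*$, so this removes $O(p^{0.79})$ choices. For
those that remain, every solution $(j,m,k)$ has $|m_1|,|m_2| \le p^{0.31}$.

Suppose $m$ is not a multiple of $m^*$. Then $0<|\det(m,m^*)|<p$. So the
congruences $w_j\,m\cdot k^* \equiv n_j$ and $m^*\cdot k^* \equiv n_1 \pmod p$
determine $k^*$. Solutions of this kind therefore occur for only
$O(p^{0.05+0.62})$ choices of $k^*$, which we discard.

Suppose $m=bm^*$. Then $bw_jn_1 \equiv n_j \pmod p$, so $j$ determines $b$. If
$j=1$, then $b=1$ and $k=k^*$. Fix $j \ne 1$, and put
$k^\prime=\operatorname{sgn}(b)k$ and $w=\operatorname{sgn}(b)w_j$. Then
$k^\prime$ has positive entries, and
\[
m^*\cdot k^\prime=n_j/|b|, \qquad k^\prime \equiv wk^* \pmod p .
\]
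Thus $k^\prime$ lies in a progression with the same difference as $k^*$ and with
$O(L)$ terms. The positions $(i,i^\prime)$ of $k^*$ and $k^\prime$ in their
progressions lie in a square of side $O(L)$. They also lie in a translate of the
lattice $i^\prime \equiv wi \pmod p$, which has determinant $p$.

If there are at most $p^{0.74}$ such points, discard the corresponding $k^*$.
Over all $j$ this removes $O(p^{0.79})$ choices. If there are more, they are
collinear, since otherwise Pick's theorem would bound their number by
$O(L^2/p)=O(p^{0.6})$. Two of them then differ by a non-zero vector $(g,g^\prime)$
with entries $O(p^{0.06})$ and $g^\prime \equiv wg \pmod p$. So
$gk^\prime \equiv g^\prime k^* \pmod p$. Both sides have entries $O(p^{0.985})$,
so they are equal. As $k^*$ is primitive, $g^\prime/g$ is a positive integer. Now
\[
n_1 \ge n_j=|b|\,(g^\prime/g)\,n_1 ,
\]
which forces $n_j=n_1$ and $w=1$. This contradicts $(n_j,u_j) \ne (n_1,u_1)$.

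Hence some $k^*$ survives, and for it $I(v,v^\prime)=c_1$.

\smallskip
\noindent\textbf{Step 3: closing the loop.}
We count the $v^{\prime\prime}$ for which $(v^{\prime\prime},v)$ has a solution.
Given $j$ and $k_2$, there are at most $n_1/|k_2|$ choices of $m_2$. There are
then $O(p^\eps)$ choices of $(m_1,k_1)$, and these determine $v^{\prime\prime}$.
As $k_2 \equiv w_jv \pmod p$ and $p^{0.74}<|k_2| \le n_1$, the total is
$O(p^{0.37})$. The same holds for $(v^\prime,v^{\prime\prime})$. So there is a
free $v^{\prime\prime}$ with
$I(v^{\prime\prime},v)=I(v^\prime,v^{\prime\prime})=0$. The three geodesics form a
loop in $X_1(p)$ that avoids the endpoints of $Z$. Its intersection number with
$Z$ is $c_1 \ne 0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}

The first proposition applies to every number field.

\begin{prop}\label{prop:main}
Suppose $\delta(K) \le \delta$, and $\lambda^{12}$ is everywhere unramified and
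has order $r$. Let $x \in X_0(p)(K)$ be the point $(E,V)$. If $p$ exceeds an
effective constant depending only on $\ell$ and $\delta$, then
\[
[\Q(x):\Q] \le \delta\,p^{101/100} \qquad \text{and} \qquad p \le (6\delta r)^{30}.
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:cusp}, the point $x_0=w_px$ is $\ell$-cuspidal. It has the same
field of definition as $x$. Write $\Q(x_0)\cap\Q_\infty=\Q_n$, and suppose
$\ell^n \ge p^{101/100}$. Take $t$ from Proposition~\ref{prop:t}. By
Proposition~\ref{prop:nv}(ii), its rank on cusp forms is
$O(p^{1-1/(1000\ell)})$. The same bound then holds for the rank of
$\overline{t}=\sum_{i \le 2\delta}c_iT_i$ on $S=H^0(X_0(p)_{\F_\ell},\Omega^1)$.

We now bound this rank from below. By Ogg \cite{Ogg}, $X_0(p)$ has at least
$(\ell-1)(p+1)/12$ points over $\F_{\ell^2}$. So over $\F_\ell$ it has no
non-constant function of degree at most $k=\lfloor p/(24\ell^2)\rfloor$. By
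Riemann--Roch, the first $k$ coefficients of $F \in S$ can be prescribed
arbitrarily. For a prime $m$ with $2\delta<m \le k/(2\delta)$ we have
\[
a_m(\overline{t}F)=\sum_{i \le 2\delta}c_i\,a_{im}(F).
\]
The indices $im$ are all distinct, and some $c_i$ is non-zero. So the rank of
$\overline{t}$ is at least the number of these primes, which is
$\gg_\delta p/\log p$. This contradiction shows that $\ell^n<p^{101/100}$, and
the first inequality follows.

We have $E[p]/V \cong \mu_p\otimes\lambda^{-1}$. So $x_0$ lifts to a point $x_1$
of $X_1(p)$ over the extension of $K$ cut out by $\lambda^2$, which has degree at
most $6r$. The point $x_1$ is $\ell$-cuspidal, and
$d=\delta(\Q(x_1)) \le 6\delta r$. The map $X_1(p) \rightarrow X_0(p)$ identifies
the residue disc of each $\dm{u}\infty$ with that of $\infty$. Hence
$\Q_\ell(x_1)=\Q_\ell(x_0)$. Write $\Q(x_1)\cap\Q_\infty=\Q_{n_1}$. Since $\ell$
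is totally ramified in this field,
\[
\ell^{n_1} \le [\Q_\ell(x_1):\Q_\ell] \le [\Q(x_0):\Q] \le \delta\,p^{101/100}.
\]
Suppose $6\delta r<p^{1/30}$. For large $p$ we then have $8d \le p^{1/20}$ and
$2d\ell^{n_1+2} \le p^{21/20}$. So the relation given by Lemma~\ref{lem:rel}
contradicts Proposition~\ref{prop:sparse}.
\end{proof}

\begin{prop}\label{prop:Q}
Suppose $K \subset \Q_\infty$ and $p$ exceeds an effective constant depending
only on $\ell$. Then $E$ has potentially good reduction at the prime above
$\ell$.
\end{prop}
\begin{proof}
Otherwise $(E,V)$ or its image under $w_p$ is an $\ell$-cuspidal point of
$X_0(p)$. Its field of definition is some $\Q_n$, so $d=1$. If
$\ell^n<p^{1/7}$, Lemma~\ref{lem:rel} contradicts Parent's theorem. If
$\ell^n \ge p^{1/7}$, then $\overline{t}$ is a non-zero multiple of $T_1$, so $t$
is a unit. Then $L(f,\chi,1)=0$ for all $f$, contrary to
Proposition~\ref{prop:nv}(i).
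\end{proof}

Now assume (H). As in \cite{FS}, Proposition~\ref{prop:sig} and the condition
$p \nmid B$ show that the signature is constant, with value $0$ or $12$. After
applying $w_p$ if necessary, $\lambda^{12}$ is everywhere unramified. Its order
divides both $h$ and $p-1$. So Proposition~\ref{prop:main} gives the first
assertion of Theorem~\ref{thm:1}. If $K \subset \Q_\infty$, then
Lemma~\ref{lem:cusp} and Proposition~\ref{prop:Q} are incompatible for large $p$.
This gives the second assertion.

\section{Proof of Theorem~\ref{thm:2}}

We may enlarge $K$. So assume that $K$ is totally real and Galois, and that its
primes above $\ell$ are totally ramified in $K_\infty$. Let $K_j$ be the layer of
degree $\ell^j$ over $K$. In this section constants may depend on $K$. For a
prime $q \ne \ell$ put $m(q)=v(q^{2(\ell-1)}-1)$. Then
\begin{equation}\label{eqn:lte}
v(q^{2(\ell-1)f}-1)=m(q)+v(f) \qquad \text{for all } f \ge 1 .
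\end{equation}

\begin{lem}\label{lem:const}
For each $m$ there is a constant $C_m$, independent of $j$, with the following
property. If $m(p) \le m$ and $p>C_m$, then every pair $(E,V)$ over $K_j$ has
constant signature, with value $0$, $6$ or $12$.
\end{lem}
\begin{proof}
We may assume that $p$ is unramified in $K$. There are at most $[K:\Q]\ell^m$
primes of $K_\infty$ above $p$. So there is a layer $F$, depending only on $m$,
whose primes above $p$ are inert in $K_\infty$. We may assume $F \subseteq K_j$.
Then $s_\tau$ depends only on $\tau|_F$, so $\bs$ comes from a family
$\bs^\prime$ indexed by $\Gal(F/\Q)$. By \eqref{eqn:lte}, there is a power $L$ of
$\ell$, depending only on $m$, that is divisible by the $\ell$-part of $p^f-1$
for every $f \le [F:\Q]$.

Let $\epsilon$ be a unit of $F$. Proposition~\ref{prop:sig}(ii) gives
$\cN_{\bs^\prime}(\epsilon)^{[K_j:F]} \equiv 1 \pmod{\fp_0}$. The exponent is a
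power of $\ell$, so $\cN_{\bs^\prime}(\epsilon)^L \equiv 1 \pmod{\fp_0}$. As $F$
is totally real, Dirichlet's unit theorem provides, for each of the finitely many
non-constant $\bs^\prime$, a unit with $\cN_{\bs^\prime}(\epsilon) \ne 1$. This
number is positive, so its $L$-th power is also different from $1$. Hence a
non-constant signature occurs for only finitely many $p$.

Let the signature be constant with value $s$. Then $\lambda^{12}\chi_p^{-s}$ is
everywhere unramified. Let $\fl \mid \ell$ be a prime of $K_j$, and let $h$ be
the class number of $K$. The ideal $\fl^{\ell^jh}$ is principal. So the value of
this character at $\sigma_\fl$ has order dividing both $\ell^jh$ and $p-1$, and
therefore dividing $Lh$. By \eqref{eqn:beta},
\[
\beta_\fl^{12Lh} \equiv \Norm(\fl)^{sLh} \pmod{\fP}.
\]
Both sides range over a finite set independent of $j$. So they are equal for
large $p$. Comparing absolute values gives $s \in \{0,6,12\}$.
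\end{proof}

To handle class groups we use the classical observation that a new class in a
cyclic extension has many independent conjugates (compare
\cite[Theorem 10.8]{Washington}).

\begin{lem}\label{lem:class}
For all $p$ outside a set of density zero, the following holds. If
$\ell^j \le p^2$, then every homomorphism from the class group of $K_j$ to
$\F_p^*$ has order at most $p^{1/31}$.
\end{lem}
\begin{proof}
Let $X$ be large, and let $n$ be maximal with $\ell^n \le X^2$. For a prime
$q \ne \ell$, the $q$-part of the class group of $K_n$ is a direct sum
$\bigoplus_{i \le n}A_{q,i}$. Here $A_{q,i}$ is a module over
$\Z_q[Y]/(\Phi_{\ell^i}(Y))$, and $Y$ acts as a generator of $\Gal(K_n/K)$. The
summands with $i \le j$ make up the $q$-part of the class group of $K_j$.

The ring just mentioned is a product of unramified discrete valuation rings. By
\eqref{eqn:lte} their residue degrees are at least $\ell^{i-m(q)}$. So if
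$A_{q,i}$ has exponent $q^a$, then $\log\#A_{q,i} \ge a\,\ell^{i-m(q)}\log q$.
The logarithm of the discriminant of $K_i$ is $O((i+1)\ell^i)$. By Minkowski's
bound, the same is true of the logarithm of its class number. Let $q^{a_q}$ be
the largest exponent of the $A_{q,i}$. Summing over $i$ gives
\begin{equation}\label{eqn:class}
\sum_{q \ne \ell}\ell^{-m(q)}a_q\log q \ll \log^2X .
\end{equation}

Put $a_\ell=\infty$, and let $r_p$ be the largest divisor of $p-1$ that divides
$\prod q^{a_q}$. For $p \le X$, the orders in the statement divide $r_p$. We have
\[
\sum_{p \le X}\log r_p=\sum_q\ \sum_{1 \le a \le a_q}\pi(X;q^a,1)\log q ,
\]
and we claim that this is $o(X)$. By the Brun--Titchmarsh inequality, the terms
with $q^a \le \log^{10}X$ contribute $O(X\log\log X/\log X)$. For the other terms
we use $\pi(X;q^a,1) \le X/q^a$. Those with $q=\ell$ contribute
$O(X/\log^{10}X)$. Those with $\ell^{m(q)} \le \log^3X$ contribute
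$O(X/\log^5X)$, by \eqref{eqn:class}.

Let $M$ be the least power of $\ell$ exceeding $\log^3X$. The remaining primes
$q \le X$ satisfy $q^{2(\ell-1)} \equiv 1 \pmod M$. So they lie in $O(1)$ classes
modulo $M$ and exceed $M^{1/(2\ell)}$. Their contribution is
\[
\ll X\sum_q\frac{\log q}{q} \ll X\left(M^{-1/(4\ell)}+\frac{\log^2X}{M}\right)=o(X).
\]
This proves the claim. It follows that only $o(X/\log X)$ primes $p \le X$ have
$r_p>p^{1/31}$.
\end{proof}

The primes with $p \le C_{m(p)}$ have density zero. Indeed, for each $m$, all but
finitely many of them satisfy $m(p)>m$, and this condition defines a set of
density $O(\ell^{-m})$. Let $\cP$ consist of these primes, the exceptional primes
of Lemma~\ref{lem:class}, and all primes below a sufficiently large constant.

Let $p$ and $E$ be as in Theorem~\ref{thm:2}, and suppose that $\rb$ is
reducible. Then there is a pair $(E,V)$ over some $K_j$. By Lemma~\ref{lem:const}
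its signature is constant, with value $0$, $6$ or $12$. The hypothesis of the
theorem and Proposition~\ref{prop:sig}(i) exclude $6$. After applying $w_p$ if
necessary, $\lambda^{12}$ is everywhere unramified.

Let $x$ be the corresponding point, and put $\delta=\delta(K)=\delta(K_j)$. By
the first inequality of Proposition~\ref{prop:main}, $x$ is defined over a layer
$K_i \subseteq K_j$ with $\ell^i \le p^2$. Represent $x$ by a pair over $K_i$.
Since $K_j/K_i$ is unramified above $p$, the character $\lambda^{12}$ of this pair
is also everywhere unramified. By Lemma~\ref{lem:class} its order is at most
$p^{1/31}$. The second inequality of Proposition~\ref{prop:main}, applied over
$K_i$, now gives $p \le (6\delta)^{30}p^{30/31}$. This is false for large $p$,
and the theorem follows.

\section{An Example: The Cyclotomic $\Z_\ell$-extension of $\Q$}

Over $\Q_\infty$, Proposition~\ref{prop:Q} makes the class group irrelevant, and
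cyclotomic units give explicit control of the signature.

\begin{thm}\label{thm:3}
There is an effective constant $C$, depending only on $\ell$, with the following
property. Let $p>C$ be a prime, let $g$ be the number of primes of $\Q_\infty$
above $p$, and assume that
\begin{equation}\label{eqn:g}
p>2^{12\ell g}.
\end{equation}
Let $E$ be an elliptic curve over $\Q_\infty$ such that $\rb$ is reducible. Then
$p \equiv 3 \pmod 4$, the prime $\ell$ is not a square modulo $p$, and $E$ has
additive reduction at every prime above $p$. The number of primes $p \le X$ for
which \eqref{eqn:g} fails is $O(X/\log^2X)$.
\end{thm}
\begin{proof}
Write $g=\ell^k$, so that $p$ splits completely in $\Q_k$ and the primes above it
are inert in $\Q_\infty/\Q_k$. Let $(E,V)$ be defined over $\Q_n$, where $n>k$.
Let $\zeta$ have order $N$, and put $\pi=\prod_{\eta \in W}(1-\zeta^\eta)$. This
generates the prime $\fl$ of $\Q_n$ above $\ell$.

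The norm of $\pi$ to $\Q_k$ is a product of the same shape, so its conjugates lie
in $(0,2^\ell]$. As $s_\tau$ depends only on the restriction of $\tau$ to $\Q_k$,
the conjugates of $\alpha=\cN_\bs(\pi)$ lie in $(0,2^{12\ell g}]$. Apply
Proposition~\ref{prop:sig}(ii) to the units $\gamma\pi/\pi$ for $\gamma \in G_n$.
Since $G_n$ is abelian, all conjugates of $\alpha$ are congruent modulo $\fp_0$.
So each $\gamma\alpha-\alpha$ is divisible by every prime above $p$, and hence by
$p$. By \eqref{eqn:g} it is zero.

The units $\gamma\pi/\pi$ generate a subgroup of finite index in the unit group
\cite[Chapter 8]{Washington}, and $\cN_\bs$ is trivial on them. So the signature
is constant, with value $s$ say. As $\fl$ is principal, \eqref{eqn:beta} gives
$\beta_\fl^{12} \equiv \ell^s \pmod{\fP}$. For large $p$ this is an equality.

By Proposition~\ref{prop:Q}, $\beta_\fl$ is a root of $X^2-aX+\ell$ with
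$a^2 \le 4\ell$. Hence $s=6$. By Proposition~\ref{prop:sig}(i), we have
$p \equiv 3 \pmod 4$ and $E$ has additive reduction at all primes above $p$.
Moreover $\beta_\fl^{12}=\ell^6$ forces $\ell \mid a$. So $a^2-4\ell$ equals
$-4\ell$, or $-4$ with $\ell=2$, or $-3$ with $\ell=3$. It is a square modulo
$p$, because $\beta_\fl$ reduces into $\F_p$. Since $-1$ is not a square modulo
$p$, neither is $\ell$.

Finally, $g \le \ell^{m(p)}$. So a prime $\sqrt{X}<p \le X$ violating
\eqref{eqn:g} satisfies $p^{2(\ell-1)} \equiv 1$ modulo a fixed power of $\ell$
of size $\asymp \log X$. The Brun--Titchmarsh inequality gives the count.
\end{proof}

For instance, take $\ell=2$. The primes $p \equiv 5 \pmod 8$ are inert in
$\Q_\infty$. For every such $p$ above an effective absolute constant, no elliptic
curve over any of the fields $\Q(\zeta_{2^n})^+$ has a rational isogeny of degree
$p$.

\end{document}
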